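\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{ques}[thm]{Question}
\newcommand{\PG}{\mathcal{G}}

\title{\bf\large On independent sets and colourings of the power graph\\
of a group: two short proofs
\thanks{2020 \textit{Mathematics Subject Classification}: 05C25, 05C15,
05C69, 20F50.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
{\small We give short, self-contained proofs of two theorems of Aalipour,
Akbari, Cameron, Nikandish and Shaveisi on the power graph of a group. The
first describes the infinite nilpotent groups whose power graphs have finite
independence number. We prove it for all infinite groups, as Cameron and
Jafari did, but without Neumann's theorem on non-commuting sets and without
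the structure theory of abelian groups. The second says that the power graph
of a group of bounded exponent is perfect, and gives its clique and chromatic
numbers. We obtain all of this from one explicit colouring.}
\end{abstract}

\section{Introduction}

We first fix our terminology for graphs and for groups.

A set of vertices of a graph $\Gamma$ is a \emph{clique} if any two of its
members are adjacent, and is \emph{independent} if no two are. The suprema of
the sizes of such sets are the \emph{clique number} $\omega(\Gamma)$ and the
\emph{independence number} $\alpha(\Gamma)$, respectively. A colouring of the
vertices is \emph{proper} if adjacent vertices receive different colours, and
the \emph{chromatic number} $\chi(\Gamma)$ is the least number of colours in
a proper colouring. Always $\omega(\Gamma)\le\chi(\Gamma)$. If equality holds
in every finite induced subgraph, then $\Gamma$ is \emph{perfect}.

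We write $e$ for the identity of a group, $o(x)$ for the order of $x$, and
$\phi$ for Euler's function. A group is \emph{periodic} if all its element
orders are finite, and has \emph{exponent} $n$ if their least common multiple
is $n$. For a prime $p$, a \emph{$p$-element} is an element whose order is a
power of $p$. The \emph{quasicyclic group} $C_{p^\infty}$ is the union of a
chain of cyclic groups of orders $p,p^2,p^3,\ldots$. Its subgroups are totally
ordered by inclusion. The map $a\mapsto a^m$ on $C_{p^\infty}$ is onto for
every $m\ge1$, and is bijective when $p\nmid m$.

In the \emph{power graph} $\PG(G)$ of a group $G$, the vertices are the
elements of $G$, and distinct vertices are adjacent when one of them is a
power of the other. (Nothing below depends on whether negative powers are
allowed.) Thus distinct elements of finite order are adjacent exactly when the
subgroups they generate are equal or nested. In that case the order of one
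divides the order of the other, and equal orders force equal subgroups.

The directed form of this graph is due to Kelarev and Quinn \cite{kq}.
Aalipour et al.\ \cite{aacns} studied the independence, clique and chromatic
numbers of $\PG(G)$ for possibly infinite $G$. We reprove their two principal
theorems on these parameters. Neither statement is new; our aim is to simplify
the proofs.
\begin{itemize}\itemsep2pt
\item In Section~\ref{independence} we show that an infinite group $G$ has
$\alpha(\PG(G))<\infty$ if and only if $G\cong C_{p^\infty}\times H$, with $H$
finite of order prime to $p$. This is \cite[Theorem~6]{aacns} for nilpotent
groups, and Cameron and Jafari \cite{cj} removed the nilpotence hypothesis.
Both proofs start from Neumann's theorem \cite{neumann} that a group with no
infinite set of pairwise non-commuting elements has centre of finite index.
They then establish local finiteness, and analyse the centre through the
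structure theory of abelian groups. We omit these three stages, and show
directly that the $p$-elements form a central copy of $C_{p^\infty}$.

\item In Section~\ref{colouring} we prove \cite[Theorem~15]{aacns}: if $G$ has
exponent $n$, then $\PG(G)$ is perfect, and its clique and chromatic numbers
equal the largest value of $\sum\phi(d)$ over a divisibility chain of element
orders. Perfectness for finite groups is also in \cite{fmw}. The shortest proof
of perfectness that we know \cite{mcm,algebras} refines the power relation to a
partial order and applies Mirsky's theorem \cite{mirsky}. The formula then
needs a separate description of the maximal cliques, as in \cite{aacns}. We
replace these three steps by one colouring.
\end{itemize}
The gain is larger for the first theorem. If Mirsky's theorem is taken for
granted, then perfectness alone already has a proof of a few lines, and we do
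not claim to improve on that. What we shorten in the second case is the
complete proof of the full statement.

Several ingredients are borrowed. Groups with finitely many elements of each
order are the \emph{layer-finite} groups of Baer \cite{baer} and Chernikov
\cite{chernikov}, and the first half of Step~2 below is a classical argument
about them. The second half adapts the use made in \cite{aacns} of a coset in
$C_{p^\infty}\times C_p$. Step~3 is from \cite{aacns}, and the easy direction
of Theorem~\ref{alpha} is from \cite{cj}. Step~4 is Schur's transfer into a
central subgroup; \cite{cj} also ends with a transfer argument. The colouring
is Mirsky's height function with weights, a standard device for comparability
graphs \cite{golumbic}. Acharyya and Williams \cite{aw} weighted cyclic
subgroups by their numbers of generators in order to find cliques.

\section{The power graph}

\subsection{Finite independence number}\label{independence}

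Besides elementary group theory, we need only K\"onig's lemma \cite{konig}:
\emph{an infinite rooted tree whose levels are all finite contains an infinite
path starting at the root.}

\begin{thm}\label{alpha}
Let $G$ be an infinite group. Then $\alpha(\PG(G))<\infty$ if and only if
$G\cong C_{p^\infty}\times H$ for some prime $p$ and some finite group $H$
with $p\nmid|H|$.
\end{thm}

\begin{proof}
Let $G=C_{p^\infty}\times H$ be as stated. Since $o(a)$ and $o(h)$ are coprime,
$\langle(a,h)\rangle=\langle a\rangle\times\langle h\rangle$. So each set
$C_{p^\infty}\times\{h\}$ is a clique, and $\alpha(\PG(G))\le|H|$.

Conversely, suppose that $\alpha(\PG(G))<\infty$. Call a prime $p$
\emph{unbounded} if $G$ has elements of order $p^k$ for all $k$. Let $F$ be the
set of elements whose orders are finite and divisible by no unbounded prime.

\medskip\noindent\textbf{Step 1.} \emph{$G$ is periodic, it has finitely many
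elements of each order, and $F$ is finite.}

Each of the following sets is independent:
\begin{itemize}\itemsep0pt
\item the powers $g^2,g^3,g^5,\ldots$ with prime exponents of an element $g$
of infinite order;
\item a set of generators of distinct cyclic subgroups of the same finite order;
\item a set of elements of distinct prime orders.
\end{itemize}
The first two give the first two assertions. By the third, only finitely many
primes divide element orders. In the orders of elements of $F$ each of these
primes has bounded exponent. So only finitely many orders occur in $F$, and $F$
is finite. As $G$ is infinite, it follows that some prime is unbounded.

\medskip\noindent\textbf{Step 2.} \emph{If $p$ is unbounded, then the
$p$-elements form a central subgroup $A\cong C_{p^\infty}$.}

Join each $p$-element $x\ne e$ to $x^p$. This gives an infinite tree with root
$e$, whose $k$-th level is the finite set of elements of order $p^k$. By
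K\"onig's lemma it has an infinite path from $e$, and the vertices of this path
generate a subgroup $A\cong C_{p^\infty}$.

Let $g\in G$. Its conjugates all have the same order, so there are finitely
many of them, say $c$. Each $a\in A$ permutes them by conjugation, so $a^{c!}$
commutes with $g$. Every element of $A$ has the form $a^{c!}$. Hence $A$ is
central.

Now let $x$ be any $p$-element. The coset $xA$ is an infinite set of
$p$-elements, so infinitely many orders occur in it. A set containing one
element of each of these orders cannot be independent. Thus there are
$u,v\in xA$ with $u=v^j$ and $o(u)<o(v)$. The drop in order forces $p\mid j$.
But $xA=uA=v^jA=x^jA$, so $x^{j-1}\in A$. Since $p\nmid j-1$, we get $x\in A$.

\medskip\noindent\textbf{Step 3.} \emph{Only one prime $p$ is unbounded.}

If $q\ne p$ were another, Step~2 would provide, for every $k$, elements of
orders $p^iq^{k-i}$ for $0\le i\le k$. None of these orders divides another, so
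the $k+1$ elements would be independent, contradicting
$\alpha(\PG(G))<\infty$.

\medskip\noindent\textbf{Step 4.} \emph{$G=A\times H$, with $H$ finite and
$p\nmid|H|$.}

Every element is the product of a $p$-element and an element of order prime
to $p$, so $G=AF$. Hence $G/A$ is finite and has no element of order $p$. By
Cauchy's theorem, its order $m$ is prime to $p$.

Let $T$ be a transversal for $A$ in $G$. For $g\in G$ and $t\in T$, write
$gt=\lambda(g,t)\,(g\cdot t)$ with $\lambda(g,t)\in A$ and $g\cdot t\in T$, and
put
\[\tau(g)=\prod_{t\in T}\lambda(g,t).\]
As $A$ is central, $\lambda(gh,t)=\lambda(g,h\cdot t)\,\lambda(h,t)$. As
$t\mapsto h\cdot t$ permutes $T$, it follows that $\tau\colon G\to A$ is a
homomorphism. For $a\in A$ we have $\tau(a)=a^m$, so $\tau$ maps $A$
bijectively onto itself. Therefore $G=A\times\ker\tau$, and $H=\ker\tau$ has
order $m$.
\end{proof}

Nilpotence was never used, so Theorem~\ref{alpha} contains
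\cite[Theorem~6]{aacns}. Local finiteness and the finite index of the centre,
from which the earlier proofs begin, are now consequences.

\begin{remark}
Steps 1 and 2 require only that there is no \emph{infinite} independent set.
Under this weaker hypothesis there are finitely many unbounded primes
$p_1,\ldots,p_r$. Applying Step~4 to the product of the corresponding central
subgroups gives
\[G\cong C_{p_1^\infty}\times\cdots\times C_{p_r^\infty}\times H,\]
with $H$ finite of order prime to every $p_i$. Conversely, an infinite sequence
of distinct elements of such a group has an infinite subsequence in which the
$H$-coordinate is constant and the order of each other coordinate is
non-decreasing. By coprimality, this subsequence is a clique. We claim no
priority for this description. Kelarev and Quinn \cite{kq} determined, for each
digraph $D$, the groups in which every infinite subset contains a copy of $D$
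in the directed power graph, and here $D$ is a single arc.
\end{remark}

\subsection{Perfectness and the chromatic number}\label{colouring}

Let $\mathcal{C}(n)$ be the family of sets of positive divisors of $n$ that are
totally ordered by divisibility, and let $G_d$ be the set of elements of order
$d$ in $G$. For $S\subseteq G$, we write $\omega(S)$ and $\chi(S)$ for the
clique and chromatic numbers of the subgraph of $\PG(G)$ induced on $S$.

\begin{thm}\label{perfect}
Let $G$ be a group of exponent $n$. Then $\chi(S)=\omega(S)$ for every finite
or infinite subset $S$ of $G$. In particular, $\PG(G)$ is perfect. Moreover,
\[\chi(\PG(G))=\omega(\PG(G))=\max_{C\in\mathcal{C}(n)}\
\sum_{\substack{d\in C\\ G_d\ne\emptyset}}\phi(d)\ \le\ n.\]
\end{thm}

\begin{proof}
For a cyclic subgroup $K$, let $s(K)$ be the number of generators of $K$ that
lie in $S$. Give a chain $K_1<\cdots<K_r$ of cyclic subgroups the \emph{weight}
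$s(K_1)+\cdots+s(K_r)$. The elements counted by this sum form a clique inside
$S\cap K_r$. So there is a largest weight $M$, and $M\le n$ and
$M\le\omega(S)$.

Let $w(K)$ be the largest weight of a chain ending in $K$. Colour the
generators of $K$ in $S$, one colour each, with the $s(K)$ integers $i$
satisfying
\[w(K)-s(K)<i\le w(K).\]
These lie between $1$ and $M$. If $K<L$, then appending $L$ to a chain ending
in $K$ shows that $w(K)\le w(L)-s(L)$, so $K$ and $L$ use disjoint sets of
colours. The colouring is therefore proper, and
\[\chi(S)\le M\le\omega(S)\le\chi(S).\]

Finally, let $S=G$, so that $s(K)=\phi(|K|)$. The subgroups of a finite cyclic
group correspond to the divisors of its order, with inclusion corresponding to
divisibility. So the sets $\{|K_1|,\ldots,|K_r|\}$ are exactly the non-empty
divisibility chains of element orders of $G$, and $M$ is the stated maximum.
\end{proof}

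\begin{example}
Let $S=G$ be cyclic of order $6$. On the subgroups of orders $1,2,3,6$, the
function $w$ takes the values $1,2,3,5$. The identity gets colour $1$, the
involution gets $2$, the elements of order $3$ get $2$ and $3$, and the
generators of $G$ get $4$ and $5$. Thus $\chi=\omega=5$.
\end{example}

\begin{remark}
The role of the Axiom of Choice in such colourings is raised in \cite{aacns}.
The proof above needs only a choice of one generator $g_K$ for each cyclic
subgroup $K$, since the generators $g_K^i$ with $1\le i\le|K|$ can then be
coloured in order of $i$. Conversely, any proper colouring with finitely many
colours makes such a choice: number the colours and take the generator of
least colour.
\end{remark}

\section*{Open problems}

The colouring in Theorem~\ref{perfect} depends only on inclusions between the
sets of powers of single elements. The proof of Theorem~\ref{alpha}, on the
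other hand, relies on conjugation and on cosets, and we do not know how to
replace them in a semigroup.

\begin{ques}
Is there a comparably short description of the infinite semigroups whose power
graphs have finite independence number?
\end{ques}

\begin{thebibliography}{99}\itemsep0pt

\bibitem{aacns}
G. Aalipour, S. Akbari, P. J. Cameron, R. Nikandish and F. Shaveisi, On the
structure of the power graph and the enhanced power graph of a group,
\emph{Electron. J. Combin.} 24(3) (2017), P3.16. Theorem numbers refer to the
March 2016 version of arXiv:1603.04337.

\bibitem{aw}
A. Acharyya and A. Williams, Power graphs of finite group, arXiv:2012.02236.

\bibitem{baer}
R. Baer, Finiteness properties of groups, \emph{Duke Math. J.} 15 (1948),
1021--1032.

\bibitem{algebras}
P. J. Cameron, Graphs defined on algebras, arXiv:2602.00712.

\bibitem{cj}
P. J. Cameron and S. H. Jafari, On the connectivity and independence number of
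power graphs of groups, \emph{Graphs Combin.} 36 (2020), 895--904;
arXiv:1910.06721.

\bibitem{chernikov}
S. N. Chernikov, Infinite layer-finite groups (in Russian), \emph{Mat. Sbornik}
22 (1948), 101--133.

\bibitem{fmw}
M. Feng, X. Ma and K. Wang, The structure and metric dimension of the power
graph of a finite group, \emph{European J. Combin.} 43 (2015), 82--97.

\bibitem{golumbic}
M. C. Golumbic, \emph{Algorithmic Graph Theory and Perfect Graphs}, Academic
Press, New York, 1980.

\bibitem{kq}
A. V. Kelarev and S. J. Quinn, A combinatorial property and power graphs of
groups, \emph{Contributions to General Algebra} 12 (2000), 229--235.

\bibitem{konig}
D. K\"onig, \"Uber eine Schlussweise aus dem Endlichen ins Unendliche,
\emph{Acta Sci. Math. (Szeged)} 3 (1927), 121--130.

\bibitem{mcm}
P. Manna, P. J. Cameron and R. Mehatari, Forbidden subgraphs of power graphs,
\emph{Electron. J. Combin.} 28(3) (2021), P3.4.

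\bibitem{mirsky}
L. Mirsky, A dual of Dilworth's decomposition theorem, \emph{Amer. Math.
Monthly} 78 (1971), 876--877.

\bibitem{neumann}
B. H. Neumann, A problem of Paul Erd\H{o}s on groups, \emph{J. Austral. Math.
Soc. Ser. A} 21 (1976), 467--472.

\end{thebibliography}
\end{document}
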